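\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\HH}{\mathcal H}
\newcommand{\DDD}{\mathcal D}
\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\EE}{\mathbb E}
\newcommand{\ep}{\epsilon}

\title[The greedy constant of the Haar system]{The exact greedy constant of the Haar system in the spaces $L_p[0,1]$, $1<p<\infty$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We compute the greedy constant $C_g[\HH^{(p)},L_p]$ of the normalized Haar system of $L_p[0,1]$ for every $1<p<\infty$, for both real and complex scalars. Albiac, Ansorena and Bern\'a had shown that it is of order $p^*=\max\{p,p/(p-1)\}$. We prove that it equals the supremum of an explicit function of two real variables. In particular, it is the same for conjugate exponents, and it equals $p^*/\log2-2.162\ldots+o(1)$ as $p^*\to\infty$. The democracy, superdemocracy and bi-democracy constants are also found exactly.
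\end{abstract}

\maketitle

\section{Introduction}
\noindent
Let $L_p=L_p[0,1]$, $1<p<\infty$, over $\RR$ or $\CC$. Put $p'=p/(p-1)$, $p^*=\max\{p,p'\}$ and $p^\#=\min\{p,p'\}$. Let $\DDD$ be the set of dyadic subintervals of $[0,1)$ and $\DDD_0=\DDD\cup\{0\}$. The normalized Haar system $\HH^{(p)}=(h_j^{(p)})_{j\in\DDD_0}$ consists of $h^{(p)}_0=1$ and of the functions $h_I^{(p)}$ that equal $-|I|^{-1/p}$ on the left half of $I$, equal $|I|^{-1/p}$ on its right half, and vanish elsewhere. Its dual basis is $\HH^{(p')}$. We write $f_j=\int fh_j^{(p')}$ for the coefficients of $f\in L_p$.

A finite set $G\subset\DDD_0$ is a \emph{greedy set} of $f$ if $|f_j|\ge|f_k|$ whenever $j\in G$ and $k\notin G$. The \emph{greedy constant} $C_g[\HH^{(p)},L_p]$ is the least $C$ such that
\begin{equation}\label{greedy}
\Big\|f-\sum_{j\in G}f_jh_j^{(p)}\Big\|_p\le C\Big\|f-\sum_{j\in A}a_jh_j^{(p)}\Big\|_p
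\end{equation}
for all $f$, all greedy sets $G$ of $f$, all $A$ with $|A|=|G|$ and all scalars $a_j$. Fixing a rule for breaking ties would not affect our results, since our examples have unique greedy sets.

Temlyakov \cite{T} proved that this constant is finite, and an explicit bound was extracted from his proof in \cite{KSS}. Its order of growth was found by Albiac, Ansorena and Bern\'a \cite{AAB}, who proved that $C_g[\HH^{(p)},L_p]\approx p^*$. Their lower bound is
\begin{equation}\label{dp}
d_p=\frac{2^{1/p^\#}-1}{2^{1/p^*}-1}.
\end{equation}
Their upper bound is the sum of an unconditionality constant, controlled by Burkholder's theorem \cite{B}, and a bi-democracy constant. For large $p^*$ these estimates place the greedy constant between about $1.44\,p^*$ and $12.55\,p^*$, and its exact value for $p\neq2$ is regarded in \cite{AAB} as out of reach. It has since been shown that $\HH^{(p)}$ is $1$-greedy for a suitable equivalent norm \cite{AABB}. For the usual norm we know of no improvement on \cite{AAB}.

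Our main result gives the exact value. With $q=p^\#$, set
\begin{equation}\label{Gamma}
\Gamma_p=\sup_{a,b>0}\left(\frac{(a+b)\,d_p^{\,q}+b\,a^q+a\,b^q}{b\,(1+a)^q+a\,|1-b|^q}\right)^{1/q}.
\end{equation}
Note that $\Gamma_p=\Gamma_{p'}$ and $\Gamma_2=1$.

\begin{theorem}\label{main}
For real or complex scalars and every $1<p<\infty$,
\[
C_g[\HH^{(p)},L_p]=\Gamma_p.
\]
\end{theorem}

\begin{corollary}\label{asym}
If $p\ne2$, then $d_p<C_g[\HH^{(p)},L_p]\le d_p\exp\big(\frac{\log^22}{2p^*}\big)$. As $p^*\to\infty$,
\[
C_g[\HH^{(p)},L_p]=\frac{p^*+\log(3/\log2)-1}{\log2}-\frac{17}6+o(1).
\]
\end{corollary}

The usual estimates for greedy constants, which go back to \cite{KT}, treat unconditionality and democracy separately. The following inequality handles both at once. Let $\tau(t)=t/\max\{1,|t|\}$.

\begin{theorem}\label{key}
Let $2\le p<\infty$, let $\varphi,\psi\in L_p$ and let $A\subset\DDD_0$ be finite. Suppose that $|\psi_j|\le1$ for all $j$, and that $\psi_j\in\{0,\tau(\varphi_j)\}$ for $j\notin A$. Then
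\[
\Gamma_p^{-p}\|\psi\|_p^p+\sum_{j\notin A}\big(|\varphi_j|^p-|\psi_j|^p\big)\le\|\varphi\|_p^p+|A|.
\]
\end{theorem}

We prove it by Burkholder's method of special functions \cite{B}. The function $U$ of Section~\ref{sec2} is of the kind used there and by Choi \cite{C} for multipliers in $[0,1]$. To account for the indices in $A$, we combine it in Section~\ref{sec3} with a second function that depends on the length of the dyadic interval. Section~\ref{sec4} contains the extremal examples, which are built on the nested intervals used in \cite{AAB}, and the proofs of Theorem~\ref{main} and its consequences. Throughout, $t^{\langle s\rangle}=|t|^s\operatorname{sign}t$.

\section{A concave majorant}\label{sec2}
\noindent
In this section and the next, $p>2$ is fixed. Put $\ep=p-2$, $L=\log2$, $r=2^{1/p}$ and
\begin{equation}\label{consts}
\begin{gathered}
T=\frac1{r-1},\qquad D=d_p^p=\frac{(T-1)^p}2,\qquad\delta=\frac D{T^p},\\
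\Pi=\tfrac12(1+1/T)^{p-1}+\tfrac12(1-1/T)^{p-1}-1.
\end{gathered}
\end{equation}
Then $T+1=rT$ and $1+2/T\le r^2<2$. We shall freely use the elementary bounds
\[
T>1+\sqrt2,\qquad T>\frac pL-\frac12,\qquad\frac p{T+1}<L<\frac pT<0.83,
\]
and $T>3.8$ if $p\ge3$. Let
\[
Q(u,a)=\tfrac12|u+a|^p+\tfrac12|u-a|^p-|u|^p,
\]
so that $Q(T,1)=D$. Parts (a) and (b) below are forms of the inequalities of Clarkson and Hanner \cite{H}.

\begin{lemma}\label{elem}
For real $u$ and $a$ the following hold.
\begin{itemize}
\item[(a)] $Q(u,a)$ is nondecreasing in $|u|$ and in $|a|$, and $Q(u,a)\ge|a|^p$.
\item[(b)] $Q(u,a)\le\Pi|u|^p+(D-\Pi T^p)|a|^p$.
\item[(c)] $D-\Pi T^p\ge1$, $0<\Pi<\delta\le1/4$ and $\delta T(T+1)\ge\sqrt2$.
\item[(d)] $(T+2)^{p-1}-T^{p-1}\le2D$.
\item[(e)] $\Pi\ge\dfrac{(p-1)\ep}{2T(T+2)}$ and $\dfrac{\ep\delta}{T+1}\le\dfrac{p\,\Pi}{3.4}$.
\end{itemize}
\end{lemma}

\begin{proof}
For $u>0$ we have $\partial_uQ(u,1)=pu^{p-1}k(1/u)$, where
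\[
k(t)=\tfrac12(1+t)^{p-1}+\tfrac12(1-t)^{\langle p-1\rangle}-1
\]
is increasing, $k(0)=0$ and $k(1/T)=\Pi$. So $Q(u,1)$ increases, and $Q(u,1)-\Pi u^p$ is largest at $u=T$. This gives (a) and (b), as $Q$ is even and convex in $a$. For (c), take $u=0$ in (b), and note that $\delta=(2-r)^p/2\le r^{-p}/2$. Moreover $\delta\ge(1+T^{-2})^{p/2}-1\ge p/(2T^2)$ and $pr\ge2\sqrt2$.

Let $\mu_s=\int_{-1}^1(1-|t|)(1+t/T)^s\,dt$. By Taylor's formula,
\[
\delta=\frac{p(p-1)}{2T^2}\mu_{\ep},\qquad\Pi=\frac{(p-1)\ep}{2T^2}\mu_{\ep-1}.
\]
Pairing $t$ with $-t$ shows that $\mu_s\ge1$ if $s\notin(0,1)$, and that $(1-T^{-2})^{s/2}\le\mu_s\le1$ if $s\in[0,1]$. Thus $\mu_{\ep-1}\ge T/(T+2)$. Also $\mu_\ep/\mu_{\ep-1}$ is at most $1$ if $p\le3$, and at most $r$ in general. This proves (e).

Part (d) says that $\frac12\int_0^2(1+t/T)^\ep\,dt\le\frac p2\mu_\ep$. If $p\ge3$, the left side is at most $\frac12(1+4^{\ep/p})\le1+\frac{3\ep}{2p}\le\frac p2$, by convexity. If $p\le3$, it is at most $e^{L\ep/p}$, by concavity, whereas
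\[
\frac p2\mu_\ep\ge\exp\Big(\frac\ep p-\frac\ep{2(T^2-1)}\Big)\quad\text{and}\quad\frac p{2(T^2-1)}<0.21<1-L.\qedhere
\]
\end{proof}

Given $K\ge D$, let $V(u,g)=|u|^p-K|g|^p$ on $\RR^2$. Let $U$ be the least majorant of $V$ that is concave on each line $u-g=\text{const}$. It is even and $p$-homogeneous, and $U=V$ on the line $u=g$. It is therefore determined by the concave envelope of $v(t)=V(1+t,t)$.

The function $v$ is convex on a bounded interval around $0$ and strictly concave outside it. So its envelope is obtained by replacing $v$ on an interval $[-x,x']$, with $x,x'>0$, by the common tangent $\alpha+\beta t$ at the two endpoints.

\begin{lemma}\label{bump}
We have $\beta\ge p$, $x\le x'$, $x\le1/(T+1)$ and
\[
R:=\frac{1+x'}{1-x}\le1+\frac2T.
\]
\end{lemma}

\begin{proof}
The function $o(t)=v(t)-v(-t)$ is strictly convex for $t\ge0$, with $o(0)=0$ and $o'(0)=2p$. Since $\alpha+\beta t\ge v(t)$, with equality at $-x$ and $x'$, we have $o(x)/(2x)\le\beta\le o(x')/(2x')$. The first two claims follow.

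Put $\ell=(x+x')/2$, and write $1+x'=\ell(t+1)$ and $1-x=\ell(t-1)$. Then $\ell t\ge1$. From $v'(x')=v'(-x)$ and convexity,
\[
(t+1)^{p-1}-(t-1)^{\langle p-1\rangle}=K\ell^{1-p}\big(x^{p-1}+(x')^{p-1}\big)\ge2D.
\]
The left side increases strictly with $t>0$, so $t\ge T+1$ by Lemma~\ref{elem}(d). This gives the last two claims.
\end{proof}

Put $F(y)=U(1,y)$, $z=x/(1-x)$ and $z'=x'/(1+x')$. Then $z\le1/T$ and $z'\ge z/R\ge z/2$. The function $F$ is $C^1$, it equals $V(1,\cdot)$ off $(-z,z')$, and
\[
F(y)=\beta(1-y)^{p-1}-(\beta-\alpha)(1-y)^p,\qquad-z\le y\le z'.
\]
Also $U(0,g)=-K|g|^p$. Since $F'(-z)>0>F'(z')$, we have $\beta>\alpha$. The function $\xi=-F'/(Kp)$ equals $\xi_0(y):=y^{\langle p-1\rangle}$ off $(-z,z')$, and
\begin{equation}\label{xi}
\xi(y)=c(1-y)^\ep(y+\eta)\quad\text{on }[-z,z'],
\end{equation}
where $c=(\beta-\alpha)/K$ and
\begin{equation}\label{theta}
\theta:=1+\eta=\frac{(p-1)\beta}{p(\beta-\alpha)},\qquad-z<-\eta<z'.
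\end{equation}
Continuity of $\xi$ at the endpoints gives
\begin{equation}\label{ends}
x^\ep=c(1-\eta/z),\qquad(x')^\ep=c(1+\eta/z').
\end{equation}
Hence $\eta\ge0$, because $x\le x'$. The maximum of $F$ is
\begin{equation}\label{M}
M=M(K)=F(-\eta)=\beta\theta^{p-1}/p,
\end{equation}
and $M\ge F(0)>1$. Finally, evaluating $v(t)-tv'(t)/p$ at the points of tangency gives
\begin{equation}\label{chord}
\alpha+\tfrac{p-1}p\,\beta t=(1+t)^{p-1},\qquad t\in\{-x,x'\}.
\end{equation}

Below, $X$ ranges over the real random variables with mean zero that take at most two values.

\begin{lemma}\label{dual}
We have
\begin{equation}\label{Gdual}
\Gamma_p^{p'}=\sup_X\frac{d_p^{p'}+\EE|X|^{p'}}{\EE|1+X|^{p'}},\qquad
\Gamma_p^p=\sup_{y\in\RR,\,X}\frac{D\,\EE|1+X|^p}{1+D\,\EE|y+X|^p}.
\end{equation}
The number $K=\Gamma_p^p$ satisfies $K>D$ and $K=DM(K)$.
\end{lemma}

\begin{proof}
The first formula is \eqref{Gamma}, with $X$ taking the values $a$ and $-b$. It says that $\Gamma_p$ is the supremum, over two-point probability spaces, of the norm of $f\mapsto(d_p\EE f,f-\EE f)$ from real $L_{p'}$ to $\RR\oplus_{p'}L_{p'}$. The adjoint is $(t,g)\mapsto d_pt+g-\EE g$, which gives the second formula.

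By the construction of $U$,
\[
M(K)=\sup_{y,X}\big(\EE|1+X|^p-K\,\EE|y+X|^p\big).
\]
So $M$ is finite and convex on $[D,\infty)$, and $DM(K)\le K$ if and only if $K\ge\Gamma_p^p$. As $M(D)>1$, we get $\Gamma_p^p>D$. The last claim follows from the continuity of $M$ on $(D,\infty)$.
\end{proof}

From now on $K=\Gamma_p^p=DM$. Define
\begin{equation}\label{rho}
\rho=\frac{2z}5,\qquad\nu=\frac\eta\rho,\qquad\sigma=\rho^p\big(1-(1-\nu)^p\big).
\end{equation}
Note that $\rho\le z'$ and $\rho T\le2/5$.

\begin{lemma}\label{sizes}
We have $\log M\le\min\{\Pi,L^2/2\}$ and
\[
\nu\le\frac{5\ep}{4(T+1)}<0.87,\qquad\sigma\le0.87\,\ep\rho^p,\qquad D\sigma\le\frac\Pi4.
\]
\end{lemma}

\begin{proof}
Let $Z$ have mean $1$ and take the values $\theta(1-x)$ and $\theta(1+x')$. By \eqref{theta}, \eqref{M} and \eqref{chord}, $M=\EE Z^{p-1}$. We argue as in Hoeffding's lemma \cite{Ho}. The function $s\mapsto\log\EE Z^s$ vanishes at $0$ and $1$. Its second derivative is the variance of $\log Z$ under a tilted law, so it is at most $\frac14\log^2R$. Thus $\log M\le\frac18(p-1)\ep\log^2R$. Now $\log R\le2L/p$ and $\log R\le2/\sqrt{T(T+2)}$, so the first claim follows from Lemma~\ref{elem}(e).

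Next, \eqref{theta}, \eqref{chord} and $\beta\ge p$ give
\begin{align*}
\frac\eta\theta=\frac{p\alpha-\beta}{(p-1)\beta}
&\le\frac{(1-x)^{p-1}-1+(p-1)x}{p-1}
=\ep\int_0^x(x-t)(1-t)^{p-3}\,dt\\
&\le\ep\sum_{n\ge2}\frac{x^n}{n(n-1)}\le\frac{\ep xz}2\Big(1-\frac{2x}3\Big).
\end{align*}
Since $\ep z/2<2/3$, we get $1/\theta=1-\eta/\theta\ge1-2x/3$, and then $\eta\le\ep xz/2$. This proves the bound for $\nu$. Hence $\sigma\le p\nu\rho^p\le\frac54L\ep\rho^p$. Finally, by Lemma~\ref{elem}(e) and $p^2(2/5)^p<0.65$,
\[
D\sigma\le\delta\Big(\frac25\Big)^p\frac{5p\ep}{4(T+1)}\le\frac{1.25\cdot0.65}{3.4}\,\Pi\le\frac\Pi4.\qedhere
\]
\end{proof}

Put $\Psi(u,g)=(M|u|^p-U(u,g))/K\ge0$.

\begin{lemma}\label{psi}
There is $y_1\in(-\rho,0]$ such that $\xi\le\xi_0$ on $(-\infty,y_1]$ and $\xi\ge\xi_0$ on $[y_1,\infty)$. For $u\ge0$,
\begin{align}
\Psi(u,g)&\ge\Theta_1(u,g):=\max\{g,\,0,\,-g-\eta u\}^p,\label{P1}\\
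\Psi(u,g)&\ge|g|^p+\tfrac25\sigma u^p\qquad\text{if }g\le-\rho u.\label{P2}
\end{align}
\end{lemma}

\begin{proof}
On $(0,z']$ the ratio $\xi/\xi_0=c(1/y-1)^\ep(1+\eta/y)$ decreases to $1$. On $[-z,0)$, with $t=-1/y$, it equals $c(1+t)^\ep(1-\eta t)$. This function of $t$ starts at $1$, and its derivative can only change sign from positive to negative. So there is $y_1\in[-z,0]$ with the stated sign property. Consequently $E(y)=\Psi(1,y)-|y|^p$, whose derivative is $p(\xi-\xi_0)$, is nonincreasing before $y_1$ and nondecreasing after it.

By homogeneity we may take $u=1$. As $E(0)\ge0$, \eqref{P1} holds for $g\ge0$. On $[-z,-\eta)$ the ratio $|\xi(y)|/|y+\eta|^{p-1}$ increases, and on $(-\infty,-z]$ it is at least $1$. Integrating from $-\eta$ gives the rest of \eqref{P1}.

By \eqref{xi}, \eqref{ends} and $x\ge z/r$,
\[
\frac{\Psi(1,-\rho)}{\rho^p}\ge\frac p2\,\frac{c\,(\rho-\eta)^2}{\rho^p}\ge\frac p2\Big(\frac5{2r}\Big)^{\ep}\frac{(1-\nu)^2}{1-2\nu/5}.
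\]
Since $T+1-\frac54\ep>3.38$, we have $\nu/(1-\nu)\le0.37\ep$. Thus the last fraction is at least $e^{-0.6\ep}$. Also $p/2\ge(1+0.35\ep)e^{0.3\ep/p}$, and $\log\frac52-(L-0.3)/p>0.6$. Therefore
\[
E(-\rho)>0.35\,\ep\rho^p\ge\tfrac25\sigma.
\]
As $E(-\eta)\le0$ and $\eta<\rho$, this forces $y_1>-\rho$, and \eqref{P2} follows.
\end{proof}

Although $U$ was only required to be concave in the diagonal direction, it retains the uniform concavity of $V$ in the second variable.

\begin{lemma}\label{unif}
For all real $u$, $g$ and $b$,
\begin{equation}\label{Ug}
\tfrac12U(u,g+b)+\tfrac12U(u,g-b)\le U(u,g)-K|b|^p.
\end{equation}
\end{lemma}

\begin{proof}
The case $u=0$ is Lemma~\ref{elem}(a). By homogeneity and integration it suffices to prove that
\begin{equation}\label{incr}
\xi(y')-\xi(y)\ge2\Big(\frac{y'-y}2\Big)^{p-1},\qquad y<y'.
\end{equation}
This inequality is well known for $\xi_0$.

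Let $w_0=1-z'=1/(1+x')$. We first show that
\begin{equation}\label{w0}
(p-1)w_0\ge\ep\theta.
\end{equation}
Compute the zero of the affine function in \eqref{chord} in two ways. Since $\theta\ge1$, we get
\[
(1+x')\frac{R^{p-2}-1}{R^{p-1}-1}=\frac1\theta-\frac1{p-1}\le\frac\ep{(p-1)\theta}.
\]
The function $(e^t-1)/t^2$ decreases on $(0,\log4]$, and $R^{p-1}\le4$. So the fraction on the left is at least $\ep^2/(p-1)^2$, and \eqref{w0} follows.

On $[-z,z']$, with $w=1-y$, we have $\xi'(y)=cw^{\ep-1}((p-1)w-\ep\theta)$. By \eqref{w0}, $\xi$ is increasing and concave there. So for $y,y'\in[-z,z']$ it suffices to show that
\[
\Lambda(s):=\xi(z')-\xi(z'-2s)\ge2s^{p-1},\qquad0<s\le(z+z')/2.
\]
This holds at $s=(z+z')/2$, where only values of $\xi_0$ occur. With $w=w_0+2s$, the logarithmic derivative of $\Lambda'(s)/s^\ep$ with respect to $w$ is
\[
\frac\ep w\Big(\frac\theta{(p-1)w-\ep\theta}-\frac{w_0}{w-w_0}\Big).
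\]
It is nonpositive when $\theta(w-w_0)\le w_0((p-1)w-\ep\theta)$. This affine inequality holds at $w=w_0$ by \eqref{w0}. It holds at $w=1+z=Rw_0$ because $R\le2$ and $1+z\ge\theta$. Hence $\Lambda'(s)/s^\ep$, and with it $\Lambda(s)/s^{p-1}$, is nonincreasing. This proves \eqref{incr} on $[-z,z']$.

If neither point lies in $(-z,z')$, or if $y\le y_1\le y'$, then \eqref{incr} follows from the inequality for $\xi_0$ and Lemma~\ref{psi}. If $y_1\le y\le z'<y'$, then $y\ge-\rho\ge-z'$. So the difference of the two sides of \eqref{incr} is nondecreasing in $y'\ge z'$, and we are reduced to $y'=z'$. The remaining case $y<-z\le y'\le y_1$ reduces to $y=-z$ in the same way.
\end{proof}

\section{A Bellman function for thresholding}\label{sec3}
\noindent
For $u\ge0$ let
\[
\Theta(u,g)=\max\{\Theta_1(u,g),\,|g|^p-\sigma u^p\},
\]
and extend $\Theta$ to an even function on $\RR^2$. The maximum is attained by the first term if $g\ge-\rho u$, and by the second if $g\le-\rho u$. For $u>0$, the difference $\chi(u,g)=|g|^p-\Theta(u,g)$ is $u^p$ times a nondecreasing function of $-g/u$. It vanishes for $g\ge0$ and is at most $\sigma u^p$. By Lemma~\ref{psi}, $\Psi\ge\Theta$. Define
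\begin{equation}\label{N}
M'=\big(1+(T+1)\Pi\big)M,\qquad N(u,g)=M'|u|^p-K\Theta(u,g).
\end{equation}
Then
\begin{equation}\label{size}
\begin{aligned}
|u|^p&\le U(u,g)+K|g|^p\le(M+K\sigma)|u|^p,\\
M'|u|^p&\le N(u,g)+K|g|^p\le(M'+K\sigma)|u|^p.
\end{aligned}
\end{equation}

\begin{lemma}\label{mixed}
For all real $u,g,a,b$ we have
\begin{equation}\label{NU}
\tfrac12N(u+a,g+b)+\tfrac12U(u-a,g-b)\le N(u,g)+K(|a|^p-\kappa)
\end{equation}
with $\kappa=0$. If $a=tb$ for some $t\in[0,1]$, then \eqref{NU} holds with $\kappa=|b|^p$.
\end{lemma}

\begin{proof}
By homogeneity, evenness and continuity we may assume $u=T$. Write $u_\pm=T\pm a$, $g_\pm=g\pm b$, $\bar a=(T+a)/(T+1)$ and
\begin{gather*}
\mathcal E=\tfrac12\Theta(u_+,g_+)+\tfrac12\Psi(u_-,g_-)-\Theta(T,g),\\
J=T+|a|^p-(T+1)|\bar a|^p.
\end{gather*}
By convexity $J\ge0$. Note that $\frac12|u_+|^p=T^p|\bar a|^p$. For $\kappa=0$, the right side of \eqref{NU} minus the left side is
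\[
K\mathcal E+M\Big(D|a|^p-Q(T,a)+(T+1)\Pi T^p(1-|\bar a|^p)\Big)\ge K\mathcal E+M\Pi T^pJ,
\]
by Lemma~\ref{elem}(b). Since $M\Pi\ge4K\sigma$, it suffices to prove that
\begin{equation}\label{goal}
\mathcal E\ge\kappa-4\sigma T^pJ.
\end{equation}

Let $P(t)=t^p-1-p(t-1)$. If $a\ge1$, then $J=P(a)-(T+1)P(\bar a)$. As $P(t)/(t-1)^2$ increases for $t>1$, we have $P(a)\ge(T+1)^2P(\bar a)$. Therefore, for $a\ge1$,
\begin{equation}\label{J}
J\ge T(T+1)P(\bar a),\qquad J\ge\frac T{T+1}P(a)\ge0.7(a-1)^p.
\end{equation}

\smallskip
\emph{Case 1: $a\le0$ or $a\ge T$.} By Lemma~\ref{elem},
\[
\mathcal E\ge|b|^p-\tfrac\sigma2\big(|u_+|^p+|u_-|^p\big)\ge|b|^p-\sigma T^p\big(\tfrac54+\delta|a|^p\big).
\]
If $a\le0$, then $|T+a|\le\max\{T,|a|\}$, so
\[
J\ge\frac{T-1}2+\frac T{T+1}|a|^p\ge0.7(1+|a|^p).
\]
If $a\ge T$, then $J\ge1.4\,\delta a^p$ by \eqref{J}, and $\delta a^p\ge1$. In both situations $4J\ge\frac54+\delta|a|^p$, and \eqref{goal} follows.

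\smallskip
\emph{Case 2: $0<a<T$ and $\kappa=0$.} If $g\ge-\rho T$, then $\Theta(T,g)=\Theta_1(T,g)$, and $\mathcal E\ge0$ because $\Theta_1$ is convex. So let $g<-\rho T$.

Suppose first that $g_->-\rho u_-$. Then $b<-\rho a$. Consider $\Theta$ along the segment from $(u_-,g_-)$ to $(u_+,g_+)$. On an initial part it equals $\Theta_1$. On the rest, where $g\le-\rho u$, it equals $|g|^p-\sigma u^p$, whose second derivative in the direction $(a,b)$ is
\[
p(p-1)\big(|g|^\ep b^2-\sigma u^\ep a^2\big)\ge0,
\]
since $\sigma\le\rho^p$. The slope cannot decrease at the junction, because $\Theta\ge\Theta_1$. So $\Theta$ is convex on the segment, and $\mathcal E\ge0$.

Suppose now that $g_-\le-\rho u_-$, and let $Y=\bar a^p-1$. By \eqref{P2},
\[
\mathcal E\ge\sigma\big(-T^pY+\tfrac15u_-^p\big).
\]
This is nonnegative if $a\le1$. If $a>1$, then $\frac12u_-^p=Q(T,a)-T^pY\ge T^p(\delta-Y)$, so it suffices that $4J\ge\frac75Y-\frac25\delta$. Put $w=p(\bar a-1)$. Then $Y=w+P(\bar a)$ and $P(\bar a)\ge w^2/4$. By \eqref{J},
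\[
4J-\tfrac75Y+\tfrac25\delta\ge\big(T(T+1)-\tfrac7{20}\big)w^2-\tfrac75w+\tfrac25\delta.
\]
This quadratic is nonnegative, since Lemma~\ref{elem}(c) gives
\[
\tfrac85\delta\big(T(T+1)-\tfrac7{20}\big)\ge\tfrac85\big(\sqrt2-\tfrac7{80}\big)>\tfrac{49}{25}.
\]

\smallskip
\emph{Case 3: $0<a<T$, $b\ge a$ and $\kappa=b^p$.} Put $S(g,b)=Q(g,b)-b^p\ge0$. Then
\[
\mathcal E-b^p=S(g,b)+\chi(T,g)-\tfrac12\chi(u_+,g_+)+\tfrac12\big(\Psi(u_-,g_-)-|g_-|^p\big).
\]
The last bracket is at least $-\sigma u_-^p$, and it is nonnegative unless $-\rho u_-<g_-<0$.

Suppose that $a\le3/5$. Then $u_+^p\le2T^p$ and $-g_+/u_+\le\max\{0,-g/T\}$, so $\chi(u_+,g_+)\le2\chi(T,g)$. Hence
\[
\mathcal E-b^p\ge-\tfrac12\sigma u_-^p\ge-\tfrac12\sigma T^p2^{-a}.
\]
For $s\in[2,p]$ we have $\bar a^s\ge1/2$. So the derivative of $T+a^s-(T+1)\bar a^s$ in $s$ is at least $\frac12(1-a)-\frac1{2e}>0$. Comparing $s=p$ with $s=2$ gives $J\ge\frac T{T+1}(1-a)^2$. Since $2^a(1-a)^2\ge0.24$ on $[0,3/5]$, we get $4J\ge\frac122^{-a}$, as required.

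Suppose that $a>3/5$, so that $\rho T\le2b/3$. We show that $\mathcal E\ge b^p$, using $\sigma\le0.87\ep\rho^p$. If $g_+<0$, then $g<-b$, the last bracket is nonnegative, and $\rho u_+\le b$. Thus
\[
S(g,b)\ge(2^{p-1}-2)b^p\ge\ep b^p\ge\chi(u_+,g_+).
\]
If $g_+\ge0$, then $\chi(u_+,g_+)=0$, and we may assume that $-\rho u_-<g_-<0$. Then $g\ge b/3$, and so
\[
2S(g,b)\ge2S(b/3,b)=(2b/3)^p\big(2^p+1-2^{1-p}-2(3/2)^p\big).
\]
The last factor vanishes at $p=2$, and its derivative in $p$ is at least $2^p(L-\frac98\log\frac32)>0.9$. Hence $2S(g,b)\ge0.9\ep(\rho T)^p\ge\sigma u_-^p$.
\end{proof}

We pass to complex scalars by the classical device of averaging over rotations. For $\Phi\in\{U,N\}$ and $u,g\in\CC$, put
\[
\widetilde\Phi(u,g)=\frac{\int_0^{2\pi}\Phi\big(\Re(e^{it}u),\Re(e^{it}g)\big)\,dt}{\int_0^{2\pi}|\cos t|^p\,dt}.
\]
This averaging takes the real function $|\cdot|^p$ to the complex one. Therefore the inequality $Q(u,a)\ge|a|^p$, Lemma~\ref{elem}(b), \eqref{Ug}, \eqref{size}, Lemma~\ref{mixed} and concavity in the directions $(b,b)$ all hold for complex variables, with $\widetilde U$ and $\widetilde N$ in place of $U$ and $N$.

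Let $M''=M'+K\sigma$ and $\gamma=(K\sigma+M''\Pi)T^p$. Our Bellman function is
\begin{equation}\label{B}
B(u,g,s)=\max\big\{\widetilde U(u,g),\ \widetilde N(u,g)-\gamma s^p\big\},\qquad u,g\in\CC,\ s>0.
\end{equation}

\begin{proposition}\label{step}
We have
\begin{equation}\label{Bsize}
|u|^p-K|g|^p\le B(u,g,s)\le K(|u|^p-|g|^p).
\end{equation}
If $|u|\le Ts$ and $|a|\le s$, then
\[
\tfrac12B(u+a,g+b,rs)+\tfrac12B(u-a,g-b,rs)\le B(u,g,s)+K\omega
\]
with $\omega=s^p$. If moreover $a\in\{0,s\tau(b/s)\}$, this holds with $\omega=|a|^p-|b|^p$.
\end{proposition}

\begin{proof}
Put $\lambda=D\sigma=K\sigma/M$, so that $\lambda\le\Pi/4\le1/16$. Let $\zeta=(1-1/T)^{p-1}$. Then $0.3<1-(p-1)/T\le\zeta\le r/2$, and
\begin{equation}\label{zeta}
\Pi=\frac\zeta2-\frac1{T+1},\qquad\delta-\Pi=\frac1{T+1}-\frac\zeta{2T}.
\end{equation}
Thus $(T+\frac54)(\delta-\Pi)\le1$. Since $M''\le M(1+(T+\frac54)\Pi)$, it follows that
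\begin{equation}\label{M2}
M''(D-\Pi T^p)\le K.
\end{equation}
In particular $M''\le K$, and \eqref{Bsize} follows from \eqref{size}.

For the main inequality we may take $s=1$. Call its left side $\Sigma$. We distinguish cases according to which term attains the maximum in \eqref{B} at the two points. Recall that $r^p=2$.

If it is the $\widetilde N$ term at one point and the $\widetilde U$ term at the other, apply Lemma~\ref{mixed} to $(a,b)$ or to $(-a,-b)$.

If it is the $\widetilde N$ term at both, then \eqref{size}, Lemma~\ref{elem}(b) and \eqref{M2} give
\begin{align*}
\Sigma&\le M''\big(|u|^p+Q(u,a)\big)-K|g|^p-K|b|^p-2\gamma\\
&\le\widetilde N(u,g)+(K\sigma+M''\Pi)|u|^p-2\gamma+K(|a|^p-|b|^p).
\end{align*}
As $|u|\le T$, this is at most $B(u,g,1)+K(|a|^p-|b|^p)$.

Suppose finally that it is the $\widetilde U$ term at both. If $a=b$, use diagonal concavity, and if $a=0$, use \eqref{Ug}. Any other $a$ of the form $\tau(b)$ has modulus $1$. So it remains to prove $\Sigma\le B(u,g,1)+K(1-|b|^p)$ for all $|a|\le1$. By \eqref{size}, this follows from
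\begin{equation}\label{last}
(M+K\sigma)\big(|u|^p+Q(u,a)\big)-K\le\max\{|u|^p,\,M'|u|^p-\gamma\}.
\end{equation}
Divide by $MT^p$ and put $t=|u|^p/T^p\in[0,1]$. By Lemma~\ref{elem}(b), the left side of \eqref{last} becomes at most
\[
(1+\lambda)\big(t+\delta-\Pi(1-t)\big)-\delta\le t+\Pi\big(\tfrac54t-\tfrac{15}{16}\big).
\]
If $t\le5/12$, this is at most $(1-\Pi)t\le t/M$, by Lemma~\ref{sizes}. Let $t\ge5/12$. The second term of the maximum becomes at least
\[
t+\Pi\big((T+1)t-\tfrac{21}{16}-(T+1)\Pi\big).
\]
So it suffices that $\frac5{12}(T-\frac14)\ge\frac38+(T+1)\Pi$. This holds because $(T+1)\Pi\le0.36(T+1)-1$, by \eqref{zeta}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{key}]
For $p=2$ use Parseval's identity. Let $p>2$. Put $\omega_j=1$ for $j\in A$, and $\omega_j=|\psi_j|^p-|\varphi_j|^p\le0$ for $j\notin A$. Let $\varphi^n$ and $\psi^n$ be the averages of $\varphi$ and $\psi$ on the dyadic intervals of length $2^{-n}$. Since $|\psi_j|\le1$ and $T+1=rT$, induction gives $|\psi^n|\le Tr^n$. Set
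\[
\Sigma_n=\int_0^1B(\psi^n,\varphi^n,r^n).
\]
By \eqref{Bsize}, $\Sigma_0\le K\omega_0$. On each $I$ of length $2^{-n}$, apply Proposition~\ref{step} with $s=r^n$, $a=s\psi_I$ and $b=s\varphi_I$. As $|I|s^p=1$, we obtain
\[
\Sigma_{n+1}\le\Sigma_n+K\sum_{|I|=2^{-n}}\omega_I.
\]
By \eqref{Bsize} again, $\Sigma_n\ge\|\psi^n\|_p^p-K\|\varphi^n\|_p^p$. Letting $n\to\infty$ gives $\|\psi\|_p^p-K\|\varphi\|_p^p\le K\sum_j\omega_j$, which is the assertion.
\end{proof}

\section{The greedy constant of the Haar basis in $L_p$}\label{sec4}
\noindent
Now let $1<p<\infty$. We begin with the lower estimate. It uses only real functions, so it is valid over both fields.

\begin{proposition}\label{lower}
$C_g[\HH^{(p)},L_p]\ge\Gamma_p$.
\end{proposition}

\begin{proof}
The case $p=2$ is trivial. Let $r=2^{1/p}$ and $\kappa_p=(2^{1/p'}-1)/(r-1)$. Thus $\kappa_p=d_p$ if $p>2$, and $\kappa_p=1/d_p$ if $p<2$. Let $I_0=[0,1/2)$, and let $J_k$ and $I_{k+1}$ be the left and right halves of $I_k$. Put $\Phi_m=\sum_{k<m}h_{I_k}^{(p)}$. For $k<m$,
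\[
\Phi_m=|J_k|^{-1/p}\Big(\kappa_p-\frac{r^{-k-1}}{r-1}\Big)\quad\text{on }J_k,
\]
and $|\Phi_m|\le|I_m|^{-1/p}/(r-1)$ on $I_m$. So $\Phi_m$ differs from $\kappa_p\sum_{k<m}|J_k|^{-1/p}\mathbf 1_{J_k}$ by a function whose $L_p$ norm is bounded in $m$.

Let $X$ be a two-valued dyadic step function on $[0,1)$ with mean zero. Such functions suffice in \eqref{Gdual}. For each $k<m$, split $J_k$ into $2^n$ equal intervals, and place on each of them an affine copy of $X$ multiplied by $\kappa_p|J_k|^{-1/p}$. Call the resulting function $X_m$. Its Haar coefficients are supported on subintervals of the $J_k$. They have modulus less than $1$ if $n$ is large.

Let $W_m$ be a sum of $m$ disjointly supported normalized Haar functions inside $[1/2,1)$. For fixed $y,t\in\RR$,
\begin{equation}\label{limit}
\lim_{m\to\infty}\frac1m\|y\Phi_m+X_m+tW_m\|_p^p=\kappa_p^p\,\EE|y+X|^p+|t|^p.
\end{equation}

Fix $t>1$. If $p>2$, take $f=\Phi_m+X_m+tW_m$. Its $m$-term greedy approximant is $tW_m$. Comparing it with $(1-y)\Phi_m$ and letting $m\to\infty$, $t\to1$, we get
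\[
C_g[\HH^{(p)},L_p]^p\ge\frac{d_p^p\,\EE|1+X|^p}{1+d_p^p\,\EE|y+X|^p}.
\]
If $p<2$, take $f=t\Phi_m+X_m+W_m$. Its greedy approximant is $t\Phi_m$, and comparing it with $W_m$ gives
\[
C_g[\HH^{(p)},L_p]^p\ge\frac{d_p^p+\EE|X|^p}{\EE|1+X|^p}.
\]
The two formulas in \eqref{Gdual}, applied to the exponent $p^*$, finish the proof.
\end{proof}

For $p<2$ the upper estimate is obtained by duality. The qualitative duality theory of greedy bases is due to Dilworth, Kalton, Kutzarova and Temlyakov \cite{DKKT}. The truncation $\tau$ in Theorem~\ref{key} is what allows us to dualize with no loss in the constant.

\begin{proof}[Conclusion of the proof of Theorem~\ref{main}]
Let $u$ and $g$ be the functions inside the norms on the left and on the right of \eqref{greedy}. We must show that $\|u\|_p\le\Gamma_p\|g\|_p$. We may assume that $u\ne0$, and normalize so that $\max_j|u_j|=1$. Put
\[
A_0=A\setminus G,\qquad G_0=G\setminus A,\qquad H=\DDD_0\setminus(A\cup G).
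\]
Then $|A_0|=|G_0|$, $u_j=g_j$ on $H$, $u_j=0$ on $G$, and $|g_j|\ge1$ on $G_0$.

If $p\ge2$, apply Theorem~\ref{key} with $\varphi=g$, $\psi=u$ and the set $A_0$. The sum on its left side is at least $|G_0|=|A_0|$, so $\|u\|_p\le\Gamma_p\|g\|_p$.

Let $p<2$ and $q=p'$. Choose $\varphi\in L_q$ with $\int u\varphi=\|u\|_p^p=\|\varphi\|_q^q$. Define $\psi\in L_q$ by its coefficients with respect to $\HH^{(q)}$:
\[
\psi_j=\tau(\varphi_j)\text{ on }H,\qquad\psi_j=\overline{g_j}/|g_j|\text{ on }G_0,\qquad\psi_j=0\text{ on }A.
\]
Only finitely many coefficients of $\varphi$ have been changed. We use the inequalities $t-1\le(t^q-1)/q$ and $t\le t^q/q+1/p$, and then Theorem~\ref{key} in $L_q$ with the set $G_0$:
\begin{align*}
\Re\int(u\varphi-g\psi)&\le\sum_{j\in H}\big(|\varphi_j|-|\psi_j|\big)+\sum_{j\in A_0}|\varphi_j|-|G_0|\\
&\le\frac1q\Big(\sum_{j\notin G_0}\big(|\varphi_j|^q-|\psi_j|^q\big)-|G_0|\Big)\\
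&\le\frac1q\big(\|\varphi\|_q^q-\Gamma_p^{-q}\|\psi\|_q^q\big).
\end{align*}
By Young's inequality, $|\int g\psi|\le\frac1p\Gamma_p^p\|g\|_p^p+\frac1q\Gamma_p^{-q}\|\psi\|_q^q$. Adding, we obtain $\|u\|_p^p\le\frac1p\Gamma_p^p\|g\|_p^p+\frac1q\|u\|_p^p$, that is, $\|u\|_p\le\Gamma_p\|g\|_p$. Proposition~\ref{lower} gives the reverse estimate.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{asym}]
We may assume that $p>2$. Then $\Gamma_p=d_pM^{1/p}$ with $0<\log M\le L^2/2$, which is the first assertion.

Let $p\to\infty$. By \eqref{M} and $\beta\ge p$, we have $1\le\theta^{p-1}\le M$. By \eqref{theta} and \eqref{M}, $c=(p-1)\theta^{-p}/D$. Also $\eta/z\le0.35$ and $\eta/z'\le0.7$, by Lemma~\ref{sizes}. So \eqref{ends} shows that $x^\ep$ and $(x')^\ep$ are both of order $p/d_p^p$. Since
\[
d_p=\frac{T(T-1)}{T+1}=\frac pL-\frac52+o(1),
\]
we get $px\to L$ and $px'\to L$. Now \eqref{chord} gives $\beta/p\to3/(4L)$ and $\alpha\to5/4$. Hence
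\[
(p-1)(1-1/\theta)=p\alpha/\beta-1\to5L/3-1.
\]
By \eqref{M}, $\log M\to\log(3/L)-L/3-1$. Substituting in $\Gamma_p=d_p+(\log M)/L+o(1)$ gives the expansion.
\end{proof}

Finally we identify $d_p$ itself. Write $\mathbf 1^{(p)}_{\varepsilon,A}=\sum_{j\in A}\varepsilon_jh_j^{(p)}$, where $|\varepsilon_j|=1$. The \emph{superdemocracy} and \emph{democracy} constants are the suprema of $\|\mathbf 1^{(p)}_{\varepsilon,A}\|_p/\|\mathbf 1^{(p)}_{\varepsilon',A'}\|_p$ over $|A|=|A'|$, with arbitrary signs and with all signs equal to $1$, respectively. The \emph{bi-democracy} constant is the supremum of $\|\mathbf 1^{(p)}_{1,A}\|_p\|\mathbf 1^{(p')}_{1,A'}\|_{p'}/|A|$ over $|A|=|A'|$. In \cite{AAB} all three were shown to be at least $d_p$ and of order $p^*$.

\begin{corollary}
The democracy, superdemocracy and bi-democracy constants of $\HH^{(p)}$ in $L_p$ are all equal to $d_p$. For $p\ne2$ they are strictly smaller than the greedy constant.
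\end{corollary}

\begin{proof}
The case $p=2$ is clear. Let $p>2$. By Lemma~\ref{elem}(b), $Q(u,a)\le Ds^p$ whenever $|u|\le Ts$ and $|a|\le s$. Summing over dyadic intervals as in the proof of Theorem~\ref{key} gives $\|\mathbf 1^{(p)}_{\varepsilon,A}\|_p\le d_p|A|^{1/p}$. In the same way, Clarkson's inequality
\[
\tfrac12|u+a|^{p'}+\tfrac12|u-a|^{p'}\le|u|^{p'}+|a|^{p'}
\]
gives $\|\mathbf 1^{(p')}_{\varepsilon,A}\|_{p'}\le|A|^{1/p'}$. Since $\int\mathbf 1^{(p)}_{\varepsilon,A}\mathbf 1^{(p')}_{\bar\varepsilon,A}=|A|$, these two estimates bound all three constants by $d_p$, in $L_p$ and in $L_{p'}$.

The same identity shows that the democracy constant is the smallest of the three. It is at least $d_p$, as one sees by comparing $\Phi_m$ with $W_m$ in \eqref{limit}, with $X=0$. The last assertion follows from Corollary~\ref{asym}.
\end{proof}

\section*{Annex: Index of the main constants}
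\begin{center}
\begin{tabular}{l l c}\hline
Symbol & Role & Defined in\\ \hline
$C_g$ & Greedy constant & \eqref{greedy}\\
$d_p$ & Value of the democracy constant & \eqref{dp}\\
$\Gamma_p$ & Value of the greedy constant & \eqref{Gamma}\\
$T,D,\delta,\Pi$ & Explicit functions of $p$ & \eqref{consts}\\
$K$ & $\Gamma_p^p=DM$ & Lemma~\ref{dual}\\
$M$, $-\eta$ & Maximum of $U(1,\cdot)$ and its location & \eqref{M}, \eqref{theta}\\
$\rho,\sigma,M'$ & Parameters of the function $N$ & \eqref{rho}, \eqref{N}\\ \hline
\end{tabular}
\end{center}

\end{document}
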